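# Optimal Forecasting of Fluid Flows Using Dominant Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unstable manifolds of exact coherent structures have been observed to predict weakly turbulent flow for a few correlation times after a close pass. We prove that such predictions extend to any horizon $T$, at all but an arbitrarily small fraction of instants, provided the only zero Lyapunov exponent is the one along the trajectory. We also determine their cost. For Sinai–Ruelle–Bowen statistics with positive exponents $\lambda_1\ge\dots\ge\lambda_d$ and $\lambda_k>\lambda_{k+1}$, the required number of local $k$-dimensional dominant submanifolds of periodic solutions grows at the exponential rate $\lambda_{k+1}+\dots+\lambda_d$. No library of $k$-parameter families of flow fields has a smaller rate. Libraries of individual trajectories, including those that leave equilibria, require the full rate $\lambda_1+\dots+\lambda_d$.

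---

Experiments [1–5] and simulations [6–8] have shown that turbulent flow repeatedly imitates unstable equilibria and time-periodic solutions of the Navier–Stokes equation, known as exact coherent structures (ECS). Large collections of these solutions are now available, including a catalog of 8952 equilibria for a single Kolmogorov flow [9].

In state space, a flow field is a point and turbulence is a trajectory that wanders among the ECS. Suri, Tithof, Grigoriev, and Schatz [1] found that a laboratory flow leaving one equilibrium followed its *dominant submanifold*, the invariant curve tangent to the most unstable mode, for 3.4 correlation times. They proposed that enough ECS, including periodic ones, could together with their dominant submanifolds tile the region visited by turbulence, and so make forecasts available at all times.

Later studies added more equilibria, a two-dimensional manifold, periodic orbits, and predictions of flow reversals [2–4]. To our knowledge, none establishes that the tiling is possible or says how large it must be. The rigorous results concern individual trajectories. Periodic orbits shadow nonuniformly hyperbolic dynamics [10], also in infinite dimensions [11]. However, about $e^{hT}$ trajectories are needed to represent the dynamics for a time $T$, where $h$ is the Kolmogorov–Sinai entropy [10]. The same barrier limits forecasts based on analogs from the past [12].

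In this article, we prove the tiling conjecture for nonuniformly hyperbolic turbulence. For Sinai–Ruelle–Bowen (SRB) statistics, we show that dominant submanifolds remove the $k$ largest Lyapunov exponents from the entropy barrier, and that this gain is the best possible.

The flow in Ref. [1] is modeled by the depth-averaged equation

$$
\partial_t{\bf u}+\beta\,{\bf u}\cdot\nabla{\bf u}=-\nabla p+\bar\nu\nabla^2{\bf u}-\alpha{\bf u}+{\bf F},\qquad \nabla\cdot{\bf u}=0, \tag{1}
$$

with steady forcing, $\bar\nu>0$, $\alpha\ge0$, and no-slip walls. We allow any Reynolds number and any smooth or rectangular container. Let $H$ be the Hilbert space of incompressible fields with the energy norm $\|\cdot\|$, and denote its points by $x,y,z$.

We use only the following classical properties of the evolution operator $S^t$ [13]. It is jointly continuous, and it is Lipschitz on bounded sets uniformly over bounded times. For $t>0$ it is injective and smooth in $(t,x)$, and its derivative $DS^t$ is compact and injective. Finally, it has a compact global attractor $A$.

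Turbulence is described by an ergodic invariant probability measure $\mu$ on $A$, not concentrated at an equilibrium. The measure of a set is the fraction of time that a typical trajectory spends in it. Let $\lambda_1\ge\lambda_2\ge\dots$ be the Lyapunov exponents, counted with multiplicity. Let $d\ge1$ of them be positive, and put $\Lambda_k=\lambda_1+\dots+\lambda_k$. The entropy obeys $h\le\Lambda_d$. Equality, known as Pesin's formula, characterizes SRB measures [14,15], the standard model for the statistics of a chaotic attractor.

To quantify forecasting, we call the image of the unit ball of $\mathbb R^k$ under a 1-Lipschitz map into $H$ a *$k$-tile*. Any compact smooth $k$-parameter family of flow fields is covered by finitely many tiles. A tile *forecasts* $x$ with accuracy $\epsilon$ and horizon $T$ if it contains a state $y$ with

$$
\|S^tx-S^ty\|\le\epsilon\qquad\text{for }0\le t\le T. \tag{2}
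$$

For $0<\eta<1$, let $N_k(T,\epsilon,\eta)$ be the least number of $k$-tiles that together forecast a set of measure at least $1-\eta$.

Suppose that the $k$ leading Floquet multipliers of a periodic solution exceed in modulus both unity and all other multipliers. Its Poincaré map then has a $k$-dimensional strong unstable manifold, which sweeps out the dominant submanifold of the solution. A *dominant tile* is a $k$-tile in this strong unstable manifold that contains the periodic point. We define $N_k^{\rm ECS}$ like $N_k$, using dominant tiles only.

**Theorem 1.** *Let $1\le k\le d$. For every $\eta$ and every $\gamma>0$ there is an $\epsilon>0$ such that*

$$
N_k(T,\epsilon,\eta)\ge e^{(h-\Lambda_k-\gamma)T}\qquad\text{for all large }T.
$$

**Theorem 2.** *Suppose that the exponent zero is simple, $1\le k\le d$, and $\lambda_k>\lambda_{k+1}$. Fix any $\eta$ and any $\epsilon,\gamma>0$.*

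*(a) If $k=d$, finitely many dominant tiles forecast a set of measure at least $1-\eta$ for all $t\ge0$.*

*(b) If $k<d$, then $N_k^{\rm ECS}\le e^{[(d-k)\lambda_{k+1}+\gamma]T}$ for all large $T$.*

*(c) If $k<d$ and $h=\Lambda_d$, then $N_k^{\rm ECS}\le e^{(\Lambda_d-\Lambda_k+\gamma)T}$ for all large $T$.*

*In (b) and (c), the ECS can be chosen with periods at most $C_*T$, where $C_*$ is independent of $T,\epsilon,\eta,\gamma$.*

Under the hypotheses of (c), the two bounds meet:

$$
\lim_{\epsilon\to0}\lim_{T\to\infty}\frac{\ln N_k}{T}
=\lim_{\epsilon\to0}\lim_{T\to\infty}\frac{\ln N_k^{\rm ECS}}{T}
=\lambda_{k+1}+\dots+\lambda_d. \tag{3}
$$

Here the inner limits may be read as either upper or lower limits.

Part (a) is essentially a consequence of the theory in Refs. [10,11]. The main new result is Eq. (3). Its right-hand side is the entropy left after subtracting the Ledrappier–Young partial entropy along the dominant directions [16]. The difficulty is that dominant submanifolds cannot be placed at will: the dynamics fixes their positions and directions. Our tools adapt Thieullen's coverings by shrinking balls [17], the charts and closing arguments of Refs. [10,11], and Shannon's random coding [18].

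We choose the unit of time so that $\mu$ is ergodic for every positive power of $f=S^1$. This excludes only countably many choices [19]. Write

$$
{\rm dist}_n(x,y)=\max_{0\le j\le n}\|f^jx-f^jy\|,\qquad
\Phi(\sigma)=\sum_i\max(\lambda_i-\sigma,0).
$$

The Brin–Katok theorem [20] states that, for almost every $x$,

$$
\lim_{\epsilon\to0}\liminf_{n\to\infty}-\frac1n\ln\mu\{y:{\rm dist}_n(x,y)\le\epsilon\}=h. \tag{4}
$$

Below, constants $C$ are independent of $n$. Constants implied by $O(\delta)$ depend only on Eq. (1) and $\mu$.

We first estimate how much of the turbulence one small ball can forecast.

**Lemma 1.** *Let $\sigma\ge0$ and $\delta>0$. There are a set $G\subset A$, of measure as close to one as desired, and constants $\epsilon_0,C>0$ with the following property for all large $n$. Take any ball $B\subset H$ of radius $re^{-\sigma n}$, with $r\le\epsilon_0$, and consider all pairs $x\in G$, $y\in B$ with ${\rm dist}_n(x,y)\le\epsilon_0$.*

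*(a) The points $y$ are covered by at most $e^{[\Phi(\sigma)+\delta]n}$ sets of ${\rm dist}_n$-diameter at most $Cr$.*

*(b) The points $x$ lie in a set of measure at most $e^{[\Phi(\sigma)-h+2\delta]n}$.*

*Proof.* Choose $0<\kappa\le1$ with $\Phi(\sigma-\kappa)<\Phi(\sigma)+\delta/4$. Let $s_i$ be the singular values of $Df^m(x)$, put $\varrho=e^{(\sigma-\kappa)m}$, and define

$$
\varphi_m(x)=\prod_i\max(1,s_i/\varrho)=\max_{q\ge0}\varrho^{-q}\|\wedge^qDf^m(x)\|.
$$

By compactness, $\sup_A\|\wedge^qDf\|\le e^{-q}$ for large $q$. Only a range of $q$ that is independent of $m$ therefore contributes. Hence $m^{-1}\ln\varphi_m$ is uniformly bounded, and it tends to $\Phi(\sigma-\kappa)$ almost everywhere by the multiplicative ergodic theorem [21].

Fix $m$ with $e^{\kappa m}\ge7$ and $\int\ln\varphi_m\,d\mu\le m[\Phi(\sigma)+\delta/2]$. The theorems of Birkhoff and Egorov give a set $G$ on which, for all large $n$,

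$$
\prod_{0\le j<\lfloor n/m\rfloor}\varphi_m(f^{jm}x)\le e^{[\Phi(\sigma)+\delta]n}. \tag{5}
$$

The image of the unit ball under $Df^m(x)$ is covered by at most $\varphi_m(x)$ balls of radius $6\varrho$. Indeed, in the span of the semiaxes exceeding $2\varrho$, comparison of volumes bounds a $4\varrho$-separated set by $\varphi_m(x)$. The remaining axes add at most $2\varrho$ to the radius.

Take $\epsilon_0$ so small that $Df^m$ differs from $Df^m(x)$ by less than $\varrho$ within distance $3\epsilon_0$ of any $x\in A$. Consider a ball of radius $r'\le\epsilon_0$ that comes within $\epsilon_0$ of $x$. Its image under $f^m$ is covered by at most $\varphi_m(x)$ balls of radius $7\varrho r'\le e^{\sigma m}r'$.

Starting from $B$, repeatedly take a minimal such cover of each ball within $\epsilon_0$ of $A$. This produces a tree of depth $\lfloor n/m\rfloor$ whose balls have radius at most $r$. Each $y$ in the lemma follows a path along which the product of the branching numbers is bounded by Eq. (5). A walk that chooses branches uniformly follows this path with probability at least $e^{-[\Phi(\sigma)+\delta]n}$, which bounds the number of such paths. Points sharing a path are within $2r$ at multiples of $m$, and within $Cr$ at the other times. This proves (a).

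The corresponding points $x$ form sets of ${\rm dist}_n$-diameter at most $(C+2)\epsilon_0$. By Eq. (4) and Egorov's theorem, we can shrink $G$ slightly and decrease $\epsilon_0$ so that each set has measure at most $e^{-(h-\delta)n}$. This proves (b). ∎

*Proof of Theorem 1.* Apply Lemma 1 with $\sigma=\lambda_k$, $\delta=\gamma/3$, and $\mu(G)>(1+\eta)/2$. Set $\epsilon=\epsilon_0$ and $n=\lfloor T\rfloor$. Every tile is covered by $Ce^{k\lambda_kn}$ balls of radius $\epsilon_0e^{-\lambda_kn}$. Since $k\lambda_k+\Phi(\lambda_k)=\Lambda_k$, a tile forecasts a part of $G$ of measure at most $Ce^{(\Lambda_k-h+2\delta)n}$. The library must forecast a part of $G$ of measure at least $(1-\eta)/2$, and the bound follows. ∎

We now assume the hypotheses of Theorem 2 and construct the ECS. The multiplicative ergodic theorem [21] gives, at almost every $x$, an invariant splitting

$$
H=E(x)\oplus\mathbb R\dot x,\qquad E=E^1\oplus E^2\oplus E^3.
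$$

Here $\dot x$ is the direction of the trajectory, $E^1$ carries the $k$ largest exponents, $E^2$ carries the remaining positive ones, and $E^3$ is stable. The projections grow subexponentially along trajectories. Let $\theta_x$ be the linear functional with kernel $E(x)$ and $\theta_x(\dot x)=1$. We use $x+E(x)$ as a Poincaré section, and fix $c>0$ with $2c<\min(\lambda_d,|\lambda_{d+2}|)$.

**Lemma 2.** *For every small $\delta>0$ there are measurable Hilbert norms on the spaces $E^i(x)$, with maximum $|\cdot|_x$, and a function $\ell\ge1$ with $|\ln[\ell(fx)/\ell(x)]|\le\delta$, such that:*

*(i) $\|v\|\le|v|_x\le\ell(x)\|v\|$ and $\|\theta_x\|\le\ell(x)$.*

*(ii) For $v$ in the chart $|v|_x\le1$, the solution from $x+v$ crosses the next section at a time $1+\tau(v)$ and a point $fx+g(v)$. Here $g=L+R$ with $L=Df(x)|_{E(x)}$. Both $R$ and $\tau$ vanish at zero, and $DR$, $D^2R$, $D\tau$ have norm at most $\delta$.*

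*(iii) $L$ expands $E^1$ by at least $e^{\lambda_k-\delta}$, and volume in $E^1$ by at least $e^{\Lambda_k-\delta}$. It expands $E^2$ by factors between $e^{\lambda_d-\delta}$ and $e^{\lambda_{k+1}+\delta}$. Its norm on $E^3$ is at most $e^{-2c+\delta}$.*

*(iv) For $v$ in the chart, $\theta_{fx}(\partial_tS^ty)\ge1/2$ whenever $\|y-x-v\|$ and $|t-1-\tau(v)|$ are at most $1/\ell(x)$.*

*Proof.* Take $\delta'\ll\delta$. On an Oseledets space with exponent $\lambda>0$, use the squared norm $\sum_{j\in\mathbb Z}e^{-2\lambda j-2\delta'|j|}\|Df^jv\|^2$, and declare different such spaces orthogonal. On $E^3$, use $\sum_{j\ge0}e^{4cj}\|Df^jv\|^2$. Shifting the summation index gives (iii).

These are the standard Lyapunov norms [11,15]. They, the projections, and $\theta_x$ are bounded by a function $\ell_0\ge1$ that changes by at most a factor $e^{\delta'}$ per step. Derivatives of $S^ty$ are bounded for $y$ near $A$ and $1/2\le t\le2$. The inequality in (iv) thus holds when $\|y-x\|+|t-1|\le1/(C\ell_0)$.

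The implicit function theorem now gives $g$ and $\tau$, with two derivatives bounded by a fixed power of $C\ell_0$. Invariance of $E$ gives $DR(0)=0$ and $D\tau(0)=0$. Multiply the norms by a sufficiently high fixed power of $C\ell_0/\delta$, and let $\ell$ be a still higher one. This yields (i), (ii), and (iv), and changes the rates by only $O(\delta')$. ∎

The data attached to $x$ are $x$ itself, $\ell$, $\theta_x$, the projections, and the quadratic forms defining the norms. They lie in a norm-separable space, because each operator involved is a multiple of the identity plus a compact operator. Up to a null set, $A$ is therefore a countable union of *patches* of positive measure on which the data are as nearly constant as we please.

Fix a patch $Q$ and a point $z\in Q$. In a step that begins or ends in $Q$, we may replace that endpoint, its section, and its norm by those of $z$, identifying the spaces $E^i$ by projection. We call the modified step a *jump*. Given $\xi>0$, sufficiently fine patches have diameter below $\xi$ and, by continuity, preserve Lemma 2 for jumps with constants relaxed by a factor of two. The only other change is that $R(0)$ and $\tau(0)$ are bounded by $\xi$ instead of vanishing.

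A *loop* is a trajectory segment of at least two steps from $Q$ to $Q$, with both ends replaced by $z$. A *ray* is a forward trajectory from $Q$ with its initial point replaced by $z$. A *chain* is a bi-infinite sequence of loops, or a left-infinite sequence of loops followed by a ray. We place the index $j=0$ at a copy of $z$.

Each chain defines maps $g_j=L_j+R_j$. An *orbit* is a sequence $v_{j+1}=g_j(v_j)$ that stays in the charts. Every orbit is an exact solution of Eq. (1), recorded at successive sections.

Put $\Delta=\lambda_k-\lambda_{k+1}$ and

$$
\sigma_1=\lambda_{k+1}+\frac\Delta2,\qquad
\sigma_2=\lambda_{k+1}+\min\Big(\frac\Delta4,\frac\gamma{2d}\Big),\qquad
c'=\min\Big(\frac c2,\frac\Delta8\Big).
$$

Constants denoted by $C_0$ depend only on the spectrum and these rates. Superscripts denote components in the splitting.

**Lemma 3.** *For small $\delta$ and $\xi$, the following hold.*

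*(a) Each chain has a unique orbit. It satisfies $|v_j|\le C_0\xi e^{-cJ(j)}$, where $J(j)$ is the distance from $j$ to the nearest jump.*

*(b) For each $a\in E^1(z)$ with $|a|\le1/4$, there is a unique backward orbit $v_j+w_j$, $j\le0$, with $w_0^1=a$ and $\sup_je^{-\sigma_2j}|w_j|<\infty$. It satisfies $|w_j|\le2|a|e^{\sigma_1j}$. The points $z+v_0+w_0$ form a graph over $E^1$ with Lipschitz constant $C_0\delta<1$, which we call the leaf of the chain. The leaf of a periodic chain is a dominant tile.*

*(c) If two chains agree for $|j|\le m$, then points of their leaves with the same $a$ are within $C_0e^{-c'm}$.*

*Proof.* Consider $e_{j+1}=L_je_j+q_j$ on an interval $[j_-,j_+]$. Sum the slow components forward and the fast components backward. By Lemma 2(iii), geometric series give

$$
\sup_j\frac{|e_j|}{\omega_j}\le
\frac{|e^{\rm slow}_{j_-}|}{\omega_{j_-}}+\frac{|e^{\rm fast}_{j_+}|}{\omega_{j_+}}
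+C_0\sup_j\frac{|q_j|}{\omega_j} \tag{6}
$$

in two cases. In the first, the fast space is $E^1\oplus E^2$ and $|\ln(\omega_{j+1}/\omega_j)|\le c$. In the second, the fast space is $E^1$ and $\omega_j=e^{\sigma_1j}$ or $e^{\sigma_2j}$.

At an infinite end, the boundary term is absent for sequences of finite weighted norm. The same sums solve the recursion for given boundary data. Since $R_j$ is $2\delta$-Lipschitz, the nonlinear problems below are contractions once $C_0\delta$ is small.

For (a), take $q_j=R_j(v_j)$. Use $\omega_j=e^{-cJ(j)}$ for existence and $\omega_j=1$ for uniqueness.

For (b), take $q_j=R_j(v_j+w_j)-R_j(v_j)$. Use the rate $\sigma_1$ for existence and $\sigma_2$ for uniqueness. Applied to the difference of two solutions, the forward sum bounds the slow part at $j=0$ by $C_0\delta|a-a'|$. The leaf is thus a $k$-tile, by Lemma 2(i).

If the chain has period $P$, uniqueness makes its orbit periodic, and transversality shows that the solution is not an equilibrium. The same estimates hold for the linearization about this orbit. Hence $k$ multipliers have modulus at least $e^{\sigma_1P}$, and the others have modulus at most $e^{\sigma_2P}$. The backward decay in (b) places the leaf in the corresponding strong unstable manifold.

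For (c), the weight $\omega_j=e^{-c(m-|j|)}$ gives $|v_j-v_j'|\le C_0e^{-cm/2}$ for $|j|\le m/2$. On $[-\lfloor m/2\rfloor,0]$, the difference $e_j=w_j-w_j'$ has $e_0^1=0$ and is at most $C_0e^{-\sigma_1m/2}$ at the left end. The bound on $D^2R_j$ gives

$$
|q_j|\le2\delta|e_j|+2\delta|v_j-v_j'|\,|w_j'|.
$$

Equation (6) with rate $\sigma_2$ then yields $|e_0|\le C_0(e^{-(\sigma_1-\sigma_2)m/2}+e^{-cm/2})$. ∎

It remains to select few enough leaves. We do this by transferring the problem to the unstable manifold of one reference solution, where the leaves can be straightened.

*Proof of Theorem 2.* Choose $M>\lambda_1$ with $\|Df\|\le e^M$ near $A$, and an integer $K$ with $K\min(\lambda_d,c')\ge2M$. Take $\delta$ small compared with $\gamma$, and put $n=\lceil T\rceil$. Let $G$ and $\epsilon_0$ satisfy Lemma 1 for both $\sigma=0$ and $\sigma=\lambda_d$, with $\mu(G)>1-\eta/4$.

After choosing $\xi$ as specified below, retain finitely many patches. By the theorems of Birkhoff and Egorov, we can shrink $G$ so that, for all large $n$, each $x\in G\cap Q$ returns to its patch between times $Kn$ and $2Kn$. We can arrange that these sets $G\cap Q$ have total measure above $1-\eta/2$. It suffices to treat one patch.

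Fix a loop $O$. The chain $\dots OOO\dots$ gives a periodic solution with Poincaré map $\Pi$ and fixed point $z_*$. Let $D$ be its local unstable manifold of radius $1/4$, a smooth $d$-dimensional disc.

For $x\in Q$, consider the chain consisting of $\dots OO$ followed by the ray of $x$. Let $\pi(x)$ be the state of its orbit at $j=0$, and let $W(x)$ be its leaf. By Lemma 3(a), the backward orbit stays near the reference solution. Thus $\pi(x)$ lies in $D$, within $C_0\xi$ of $z_*$.

Forward in time, $\sum_{j\ge0}(|v_j|+|\tau_j|)\le C_0\xi$. Both the errors at the sections and the accumulated error in timing are therefore small. We choose $\xi$ so that

$$
\sup_{t\ge0}\|S^t\pi(x)-S^tx\|\le\min(\epsilon_0,\epsilon/2). \tag{7}
$$

If $k=d$, then $D$ is a dominant tile, and (a) follows.

Now let $k<d$. For $x\in G\cap Q$, form a periodic chain as follows. Its period consists of copies of $O$ with total length in $[Kn,2Kn]$, followed by a loop that starts at $x$ and has length in the same range. Put $j=0$ at the start of that loop. Its leaf $\widetilde W(x)$ is a dominant tile of a solution with period at most $5Kn$. By Lemma 3(c), this tile is within $Ce^{-2Mn}$ of $W(x)$.

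Hartman's theorem [22] states that a local $C^2$ diffeomorphism of $\mathbb R^d$, at a fixed point with all multipliers inside the unit circle, is $C^1$ conjugate to its linear part. Apply it to $\Pi^{-1}$ on $D$, and extend the conjugacy over $D$ by iteration. We obtain $C^1$ coordinates $(s,b)\in\mathbb R^k\times\mathbb R^{d-k}$ in which $\Pi$ is linear and the $s$-plane is the dominant eigenspace.

Points with equal $b$ approach one another in backward time faster than $e^{\sigma_2j}$. By uniqueness in Lemma 3(b), the points of $D$ near $\pi(x)$ that share its $b$-coordinate belong to $W(x)$. Consequently, when the right-hand side is small,

$$
{\rm dist}\big(\pi(x'),W(x)\big)\le C\,|b(\pi(x'))-b(\pi(x))|. \tag{8}
$$

Divide the $b$-space into cubes of side $\rho$. Call a cube *occupied* if it contains $b(\pi(x))$ for some $x\in G\cap Q$. Choose one such $x$ and assign the tile $\widetilde W(x)$ to the cube. There are at most $C\rho^{-(d-k)}$ occupied cubes. Every point of $\pi(G\cap Q)$ lies within $C(\rho+e^{-2Mn})$ of the tile assigned to its cube.

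For (b), take $\rho=e^{-(\sigma_2+\delta)n}$ and keep all these tiles. Given $x\in G\cap Q$, let $v_j$ be the orbit defining $\pi(x)$. We seek an orbit $v_j+e_j$, $0\le j\le n$, that starts on the assigned tile and has $e_n^1=0$.

The condition at $j=0$ expresses $e_0^{\rm slow}$ as a $C_0\delta$-Lipschitz function of $e_0^1$, of size at most $C\rho$ at zero. Equation (6) with rate $\sigma_2$ again gives a contraction, whose solution satisfies

$$
|e_j|\le C\rho e^{\sigma_2j}\le Ce^{-\delta n}.
$$

The crossing times of the two orbits differ by at most $Cne^{-\delta n}$. Together with Eq. (7), this gives Eq. (2) for large $n$. The number of tiles is at most $Ce^{(d-k)(\sigma_2+\delta)n}$, which proves (b).

For (c), take $\rho=e^{-\lambda_dKn}\le e^{-2Mn}$. We will keep only a small fraction of the tiles. For $Y\subset D$, let $\tilde\mu(Y)$ be the outer measure of $\{x\in G\cap Q:\pi(x)\in Y\}$.

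Pesin's formula gives $\Phi(\lambda_d)-h=-d\lambda_d$. Hence Eq. (7) and Lemma 1(b), applied with $\sigma=\lambda_d$ at time $Kn$, imply

$$
\tilde\mu(\text{any ball of radius }\rho\text{ in }D)\le C\rho^de^{2\delta Kn}. \tag{9}
$$

Next, cover $D$ by $Cr^{-d}$ balls of radius $r=e^{-4\delta n}$, and apply Lemma 1(a) with $\sigma=0$. This divides $\pi(G\cap Q)$ into at most $e^{[\Lambda_d+O(\delta)]n}$ *cells* of ${\rm dist}_n$-diameter at most $Cr$. After discarding cells of total measure at most $e^{-\delta n}$, every remaining cell $B$ satisfies

$$
\tilde\mu(B)\ge e^{-[\Lambda_d+O(\delta)]n}. \tag{10}
$$

The key estimate is that a cell cannot be concentrated over a few cubes. For every cube $I$,

$$
\tilde\mu\big(B\cap b^{-1}(I)\big)\le C\rho^{d-k}e^{-[\Lambda_k-O(\delta)]n}. \tag{11}
$$

To prove this, fix a point $\pi(x)$ in the intersection and define

$$
V=\{y\in W(x):{\rm dist}_n(y,\pi(x))\le C'r\}.
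$$

Since $e^{Mn}\rho\ll r$, Eq. (8) shows that, for $C'$ large enough, every point of $B\cap b^{-1}(I)$ is within $C\rho$ of a $k$-dimensional disc of radius $\rho$ contained in $V$. We must therefore bound the volume of $V$.

First, each $y\in V$ has an orbit in the charts of $\pi(x)$ for $n$ steps. Let $t_j$ be the crossing times of $\pi(x)$. For $j\le n$, we have

$$
\|S^{t_j}y-S^{t_j}\pi(x)\|\le Ce^{-4\delta n},\qquad \ell(f^jx)\le Ce^{\delta n}.
$$

By Lemma 2(i) and (iv), the solution from $y$ crosses the $j$th section within time $Ce^{-3\delta n}$ of $t_j$, at chart distance at most $Ce^{-2\delta n}$ from $v_j$. This is its only crossing within time $e^{-\delta n}/C$ of $t_j$. By Lemma 2(ii), $g_j$ maps it to a crossing within time $Ce^{-2\delta n}$ of $t_{j+1}$, which must be the next one just found. These crossings thus form an orbit.

The difference $e$ of two such orbits initially satisfies $|e|=|e^1|$, and Lemma 2(ii) and (iii) preserve this property. Each image of $V$ therefore projects injectively onto $E^1$. The map between consecutive projections is $L_j|_{E^1}$ plus a $2\delta$-Lipschitz perturbation, so it multiplies $k$-dimensional volume by at least $e^{\Lambda_k-O(\delta)}$. The last projection lies in the unit ball. Hence the projection of $V$ has volume at most $Ce^{-[\Lambda_k-O(\delta)]n}$.

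A maximal disjoint family of the discs of radius $\rho$ now shows that $B\cap b^{-1}(I)$ is covered by $C\rho^{-k}e^{-[\Lambda_k-O(\delta)]n}$ balls of radius $\rho$. Multiplying by Eq. (9) proves Eq. (11).

By Eqs. (10) and (11), every remaining cell meets a fraction at least

$$
P_n=C^{-1}e^{-[\Lambda_d-\Lambda_k+O(\delta)]n}
$$

of the occupied cubes. Draw $\lceil e^{\delta n}/P_n\rceil$ occupied cubes independently and uniformly. A given cell is missed with probability at most $\exp(-e^{\delta n})$. There are only exponentially many cells, so for large $n$ some draw meets all of them. Keep the tiles of that draw.

If $\pi(x)$ belongs to a remaining cell, some point of that cell is within $Ce^{-2Mn}$ of a state $y$ on a retained tile. Then

$$
{\rm dist}_n(y,\pi(x))\le Ce^{-Mn}+Cr\longrightarrow0,
$$

and Eq. (7) gives Eq. (2). Summing over the patches, at most $Ce^{[\Lambda_d-\Lambda_k+O(\delta)]n}$ tiles forecast a set of measure at least $1-\eta$. Taking $\delta$ small proves (c). ∎

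These results also identify the limitation of the method in Ref. [1]. The one-dimensional dominant submanifold of an equilibrium consists of just two trajectories. Because the speed on $A$ is bounded, a small shift in time is never amplified, and a stored segment of unit duration acts like $O(1/\epsilon)$ individual states. The infinite portion adjoining a given equilibrium adds only $O(T)$ states, since points far enough back stay near the equilibrium until time $T$.

By Eq. (4), the stored duration must then grow at the full exponential rate $h$. The same applies to periodic orbits used without their manifolds. A dominant tile of a periodic orbit instead extends across trajectories, along the directions in which they separate fastest. Under the hypotheses of Eq. (3), the horizon attainable with $N$ library elements improves asymptotically from

$$
T\simeq\frac{\ln N}{\lambda_1+\dots+\lambda_d}
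\qquad\text{to}\qquad
T\simeq\frac{\ln N}{\lambda_{k+1}+\dots+\lambda_d}.
$$

The saving concerns the number of ECS and tiles. It does not reduce the precision with which the present state must be known, or the storage needed to tabulate every forecast explicitly. The theorems are asymptotic, and they establish that a suitable library exists without supplying a search algorithm. Theorem 1 holds for every ergodic measure with a positive exponent. The hyperbolicity and SRB hypotheses of Theorem 2 have not been proved for the laboratory flow, and we do not determine the exact rate when Pesin's formula fails.

This article turns the forecast observed near one equilibrium into a guarantee for arbitrary horizons and all but a small fraction of the turbulent evolution. For hyperbolic SRB statistics, dominant submanifolds of ECS tile turbulence at the optimal exponential rate among all libraries of the same dimension. That rate is the sum of the positive Lyapunov exponents that the submanifolds leave out.

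---

[1] B. Suri, J. Tithof, R. O. Grigoriev, and M. F. Schatz, Phys. Rev. Lett. **118**, 114501 (2017); arXiv:1611.02226.

[2] B. Suri, J. Tithof, R. O. Grigoriev, and M. F. Schatz, Phys. Rev. E **98**, 023105 (2018).

[3] B. Suri, L. Kageorge, R. O. Grigoriev, and M. F. Schatz, Phys. Rev. Lett. **125**, 064501 (2020).

[4] B. Suri, Phys. Rev. Lett. **133**, 154002 (2024).

[5] C. J. Crowley *et al.*, Proc. Natl. Acad. Sci. USA **119**, e2120665119 (2022).

[6] G. J. Chandler and R. R. Kerswell, J. Fluid Mech. **722**, 554 (2013).

[7] J. Page, P. Norgaard, M. P. Brenner, and R. R. Kerswell, Proc. Natl. Acad. Sci. USA **121**, e2320007121 (2024).

[8] D. Lasagna and T. Burton, arXiv:2611.16512.

[9] M. Golden, arXiv:2609.27062.

[10] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[11] Z. Lian and L.-S. Young, Ann. Henri Poincaré **12**, 1081 (2011); J. Amer. Math. Soc. **25**, 637 (2012).

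[12] D. S. Ornstein and B. Weiss, IEEE Trans. Inf. Theory **39**, 78 (1993); D. Viswanath, X. Liang, and K. Serkh, arXiv:1102.3202.

[13] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997); D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981). For Stokes regularity in convex polygons, see R. B. Kellogg and J. E. Osborn, J. Funct. Anal. **21**, 397 (1976).

[14] C. Luo, W. Ma, and Y. Zhao, arXiv:2612.48097.

[15] A. Blumenthal and L.-S. Young, Invent. Math. **207**, 833 (2017).

[16] F. Ledrappier and L.-S. Young, Ann. Math. **122**, 540 (1985).

[17] P. Thieullen, J. Dyn. Differ. Equ. **4**, 127 (1992).

[18] C. E. Shannon, IRE Natl. Conv. Rec. **7**, part 4, 142 (1959).

[19] C. Pugh and M. Shub, Compos. Math. **23**, 115 (1971).

[20] M. Brin and A. Katok, in *Geometric Dynamics*, Lecture Notes in Mathematics Vol. 1007 (Springer, 1983), p. 30.

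[21] D. Ruelle, Ann. Math. **115**, 243 (1982); Z. Lian and K. Lu, Mem. Amer. Math. Soc. **206**, no. 967 (2010).

[22] P. Hartman, Bol. Soc. Mat. Mexicana **5**, 220 (1960).
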